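\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Restriction}{Restriction}
\theoremstyle{definition}
\newtheorem{note}{Note}
\newtheorem{Def-Not}{Definition--Notation}

\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\bA{\mathbf{A}}
\def\one{\mathbf{1}}
\def\fp{\mathfrak{p}}
\def\fn{\mathfrak{n}}
\def\tr{\operatorname{tr}}
\def\gr{\operatorname{gr}}
\def\GLm{\operatorname{GL}(m)}
\def\glm{\operatorname{gl}(m)}
\def\slm{\operatorname{sl}(m)}

\begin{document}

\title[Two flags and a line]{Two flags and a line:\\
a short proof of Babich's parametrization\\ of the space of Fuchs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babich constructed a birational symplectic isomorphism from the reduction of a product of $N$ coadjoint orbits of $\operatorname{GL}(m,\mathbb{C})$ of maximal dimension to the product of $N-3$ of these orbits and one orbit of $\operatorname{GL}(m-1,\mathbb{C})$. We derive his theorem from the formula for the trace of a product of block-triangular matrices, applied to two complete flags and a line. Neither Jordan forms nor the Gauss decomposition are needed. The same formula shows that the domain of the map is non-empty and dense, which the original argument takes for granted. This holds for all eigenvalues, except for three $2\times2$ matrices in resonance, where it is false.
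\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider the Fuchs equations\footnote{All varieties are complex and reduced. The words \emph{open} and \emph{dense} refer to the Zariski topology.}
$$
\frac{d\Psi}{dz}=\sum_{n=1}^N\frac{A^{(n)}}{z-z_n}\,\Psi,\qquad A^{(n)}\in\glm,\qquad \sum_{n=1}^NA^{(n)}=0 .
$$
Fix the conjugacy classes of the residues and identify the equations that differ by a constant change of basis. The result is the phase space $M$ of the isomonodromic deformations, and one wants rational Darboux coordinates on it.

For classes of maximal dimension, Babich \cite[Theorem 5]{B08} reduced this problem to the same problem for single orbits, which he solved in \cite{B10}. He makes one residue upper-triangular and another lower-triangular, and gives a third the eigenvector $(1,\dots,1)^T$. He then forgets the two triangular residues and takes the third modulo its eigenvector. The later papers \cite{B18,B19}, which we know from their abstracts only, parametrize such quotients by iterated flag coordinates.

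We give a shorter proof of the theorem of \cite{B08}. The normal form and the map are Babich's, and so is the observation that only diagonal blocks contribute to the symplectic form. His proof builds the normal form from ordered Jordan bases and the Gauss decomposition of their transition matrix, examines eigenvectors case by case, and inverts the map by a formula. We replace these steps by one remark: \emph{the three normalizations together are preserved by scalar matrices only}. This gives the normal form at once. Passing to orthogonal complements with respect to the trace, it also gives the inverse map.

For non-diagonalizable residues the inverse map can produce matrices outside the prescribed classes. Birationality requires that this does not happen everywhere, and also that the normal form exists on a dense subset of $M$. Neither fact is proved in \cite{B08}, and both fail for three nilpotent $2\times2$ matrices. We prove both in the second half of Section~\ref{s:main}, by a dimension count in the manner of Crawley-Boevey \cite{CB} and Soibelman \cite{So}, who have irreducibility theorems of much wider scope. Here the count is elementary, because two flags and a line have finitely many relative positions (a known fact, see \cite{MWZ}). We also borrow a companion-type matrix from Mirsky's problem on prescribed diagonals \cite{Mi,Dj}. No theorem of these papers is assumed below.

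\section{Spaces $\tilde M$, $Z$ and $M$}

Let $m\ge2$, $N\ge3$, $V=\CC^m$ and $G=\operatorname{PGL}(m)$. Fix monic polynomials $\chi_1,\dots,\chi_N$ of degree $m$. We assume that their $mN$ roots add up to zero, since otherwise there are no equations to consider.

\begin{Restriction}
The residue $A^{(n)}$ has characteristic polynomial $\chi_n$ and is \emph{regular}: each of its eigenspaces is a line.
\end{Restriction}

Regularity is equivalent to the existence of a cyclic vector, so it is an open condition. The regular matrices with characteristic polynomial $\chi$ form one conjugacy class $\cO(\chi)$. It is smooth and irreducible, and its Lie--Poisson form is
\begin{equation}\label{LP}
\omega_{\cO}\bigl([X,A],[Y,A]\bigr)=\tr A[X,Y].
\end{equation}
The class $\cO(\chi)$ is diagonalizable exactly when the roots of $\chi$ are simple. In that case it contains every matrix with characteristic polynomial $\chi$.

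Let $\tilde M=\cO(\chi_1)\times\dots\times\cO(\chi_N)$, and let $\tilde\omega$ be the sum of the forms \eqref{LP}. Put
$$
Z=\Bigl\{\bA=(A^{(1)},\dots,A^{(N)})\in\tilde M:\ \sum_nA^{(n)}=0\Bigr\},\qquad \pi:Z\to M=Z/G .
$$
Here $M$ is the set of orbits under simultaneous conjugation, with the quotient topology. The reduced form $\omega$ is defined by $\pi^*\omega=\tilde\omega|_Z$, so that $\omega=\sigma^*\tilde\omega$ for any local section $\sigma$ of $\pi$.

The last three residues get their own names:
$$
L=A^{(N-2)},\qquad U=A^{(N-1)},\qquad C=A^{(N)} .
$$
Fix an ordering $a_1,\dots,a_m$ of the roots of $\chi_{N-1}$, an ordering $b_1,\dots,b_m$ of the roots of $\chi_{N-2}$, and a root $c$ of $\chi_N$. These are the discrete parameters of \cite{B08}. Put $\hat\chi(t)=\chi_N(t)/(t-c)$.

\section{Invariant flags and the trace}

For a flag $F$ in $V$, complete or not, let $\fp_F$ be the algebra of matrices preserving $F$. For $X\in\fp_F$ let $\gr X$ be the induced operator on the sum of the successive quotients of $F$, that is, the block-diagonal part of $X$. Let $\fn_F$ be the kernel of $\gr$. Block-triangular matrices satisfy
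\begin{equation}\label{trace}
\gr(XY)=\gr X\,\gr Y,\qquad \tr XY=\tr(\gr X\,\gr Y)\qquad (X,Y\in\fp_F).
\end{equation}
As $\fn_F$ and $\fp_F$ have complementary dimensions, it follows that $\fn_F=\fp_F^{\perp}$ with respect to the form $\tr XY$. A line $\ell$ is regarded as the flag $0\subset\ell\subset V$. For $X\in\fp_\ell$ we write $\hat X$ for the induced operator on $V/\ell$.

\begin{prop}\label{cyclic}
Let $A\in\cO(\chi)$ and let $f$ be a monic divisor of $\chi$. Then $\ker f(A)$ is the only invariant subspace on which $A$ has characteristic polynomial $f$. It depends algebraically on $A$, and the operator induced on $V/\ker f(A)$ is regular.
\end{prop}

\begin{proof}
A cyclic vector identifies $A$ with multiplication by $t$ on $\CC[t]/(\chi)$. There $\ker f(A)$ is the ideal generated by $\chi/f$. It is isomorphic to $\CC[t]/(f)$, and the quotient is $\CC[t]/(\chi/f)$. In particular $f(A)$ has constant rank on $\cO(\chi)$, so its kernel varies algebraically. Any invariant subspace with characteristic polynomial $f$ lies in $\ker f(A)$ by the Cayley--Hamilton theorem, and has the same dimension.
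\end{proof}

\section{Subset $\tilde D\to D$ and section $\sigma$}

Let $\cT$ be the variety of triples $\tau=(F,F',\ell)$ formed by two complete flags and a line in $V$. Then
$$
\dim\cT=m(m-1)+(m-1)=\dim G .
$$
The \emph{standard} triple $\tau_0$ is
$$
F_k=\langle e_1,\dots,e_k\rangle,\qquad F'_k=\langle e_m,\dots,e_{m+1-k}\rangle,\qquad \ell=\CC\one,\quad \one=e_1+\dots+e_m .
$$
A matrix preserving both standard flags is diagonal, and a diagonal matrix preserving $\CC\one$ is scalar. So \emph{the stabilizer of $\tau_0$ in $G$ is trivial}.

\begin{Def-Not}\label{adapted}
A tuple $\bA\in\glm^N$ is \emph{adapted} to $\tau$ if $A^{(n)}\in\cO(\chi_n)$ for $n\le N-3$, and
\begin{enumerate}
\item $U$ preserves $F$ and acts on $F_k/F_{k-1}$ as $a_k$;
\item $L$ preserves $F'$ and acts on $F'_k/F'_{k-1}$ as $b_{m+1-k}$;
\item $C$ acts on $\ell$ as $c$, and $\hat C$ is regular with characteristic polynomial $\hat\chi$.
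\end{enumerate}
The adapted tuples form a variety $Y_\tau$, and those with zero sum form $W_\tau\subset Y_\tau$.
\end{Def-Not}

The matrices $U,L,C$ of an adapted tuple have the prescribed characteristic polynomials, but need not be regular. By Proposition~\ref{cyclic}, each $\bA\in Z$ is adapted to exactly one triple $\tau(\bA)$, and $\bA\mapsto\tau(\bA)$ is an equivariant morphism $Z\to\cT$.

\begin{Def-Not}
Put $S=Z\cap W_{\tau_0}$, $\tilde D=G\cdot S$ and $D=\pi(\tilde D)$.
\end{Def-Not}

Thus $S$ consists of the points of $Z$ at which $U$ is upper-triangular with diagonal $(a_k)$, $L$ is lower-triangular with diagonal $(b_k)$, and $C\one=c\one$. This is the normal form of \cite{B08}, and $D$ is the domain considered there.

\begin{prop}\label{section}
The set $\tilde D$ is open in $Z$, and the action map $G\times S\to\tilde D$ is an isomorphism.
\end{prop}

\begin{proof}
The stabilizer of $\tau_0$ is trivial and $\dim\cT=\dim G$, so $g\mapsto g\tau_0$ is an isomorphism of $G$ onto an open subset of $\cT$. The preimage of this subset in $Z$ is $\tilde D$. The inverse of the action map is $\bA\mapsto(g,g^{-1}\bA g)$, where $g\tau_0=\tau(\bA)$.
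\end{proof}

Hence $D$ is open in $M$ and is a variety, identified with $S$ by a section $\sigma:D\to S$ of $\pi$.

\section{Projection $\hat\pi$ on the product of orbits}\label{s:main}

\begin{Def-Not}
Let $P_\tau=\cO(\hat\chi)\times\cO(\chi_1)\times\dots\times\cO(\chi_{N-3})$, where the first factor consists of operators on $V/\ell$. Define
$$
\hat\pi:Y_\tau\to P_\tau,\qquad \hat\pi(\bA)=(\hat C,A^{(1)},\dots,A^{(N-3)}).
$$
Write $P=P_{\tau_0}$, and let $\omega_P$ be the sum of the forms \eqref{LP} on its factors.
\end{Def-Not}

In the basis $e_1,\dots,e_{m-1}$ of $V/\CC\one$ we have $\hat C_{ij}=C_{ij}-C_{mj}$. So $\hat\pi\sigma:D\to P$ is the map of \cite{B08}.

\begin{prop}\label{linear}
The non-empty fibres of $\hat\pi:W_\tau\to P_\tau$ have dimension $\dim G-\dim G\tau$. For $\tau=\tau_0$ this map is an isomorphism.
\end{prop}

\begin{proof}
Choose a splitting of each of the flags $F,F',\ell$. An adapted tuple is given by its image $p\in P_\tau$ and by the off-diagonal blocks $\nu$ of $U,L,C$, which are arbitrary:
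\begin{equation}\label{split}
Y_\tau\simeq P_\tau\times\fn,\qquad \fn=\fn_F\oplus\fn_{F'}\oplus\fn_\ell,\qquad\dim\fn=m^2-1=\dim G .
\end{equation}
The sum of the tuple is $\kappa(p)+s(\nu)$, where $\kappa:P_\tau\to\slm$ is a morphism and $s:\fn\to\slm$ adds the three components. By \eqref{trace},
$$
s(\fn)=\fn_F+\fn_{F'}+\fn_\ell=(\fp_F\cap\fp_{F'}\cap\fp_\ell)^\perp .
$$
The intersection is the Lie algebra of the stabilizer of $\tau$ in $\GLm$, so $s$ has rank $\dim G\tau$. The non-empty fibres are cosets of $\ker s$, which gives their dimension. For $\tau_0$ the map $s$ is bijective, and $p\mapsto(p,-s^{-1}\kappa(p))$ is the inverse of $\hat\pi$.
\end{proof}

We can now state and prove Babich's theorem.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] The map $\hat\pi\sigma$ is an isomorphism of $D$ onto an open subset of $P$, and $(\hat\pi\sigma)^*\omega_P=\omega$.
\item[(b)] If the residues are diagonalizable, it is an isomorphism of $D$ onto $P$.
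\item[(c)] If $(m,N)\ne(2,3)$, then $D$ is non-empty and dense in $M$. Thus $\hat\pi\sigma$ is a birational symplectic isomorphism between $M$ and $P$.
\end{enumerate}
\end{thm}

The case $(m,N)=(2,3)$, in which $P$ is a point, is settled in Note~\ref{exception}.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
The set $S$ is the open part of $W_{\tau_0}\simeq P$ on which $U,L,C$ are regular. In the diagonalizable case they are regular everywhere. It remains to compare the forms on $S$.

Let $A$ be one of $U,L,C$, and let $[X,A]$ be the corresponding component of a tangent vector to $S$. By Proposition~\ref{cyclic}, each member of the flag of $\tau_0$ attached to $A$ has the form $\ker f(A)$, with the same $f$ at all points of $S$. Differentiating $f(A)v=0$ for a fixed $v$ in this subspace gives $[X,f(A)]v=0$, that is, $f(A)Xv=0$. So $X$ preserves the flag. For a second tangent vector, with component $[Y,A]$, formula \eqref{trace} now gives
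$$
\tr A[X,Y]=\tr\bigl(\gr A\,[\gr X,\gr Y]\bigr).
$$
Blocks of size one commute and contribute nothing. Hence this is $0$ for $U$ and $L$, and $\tr\hat C[\hat X,\hat Y]$ for $C$. The differential of $C\mapsto\hat C$ sends $[X,C]$ to $[\hat X,\hat C]$, so $\tilde\omega|_S=\hat\pi^*\omega_P$.
\end{proof}

For (c) we let the triple vary. Put $W=\{(\tau,\bA):\tau\in\cT,\ \bA\in W_\tau\}$, and let $W^\circ$ be its open part lying over $G\tau_0$.

\begin{lem}\label{irr}
If $(m,N)\ne(2,3)$, then $W$ is irreducible.
\end{lem}

\begin{proof}
The set $W^\circ\simeq G\times P$ is irreducible, and we show that it is dense. By \eqref{split} the varieties $Y_\tau$ form a bundle over $\cT$, whose total space is smooth of dimension $\dim P+2\dim G$. The sum of a tuple is traceless, so $W$ is cut out in this space by $\dim G$ equations. Every component of $W$ therefore has dimension at least $\dim P+\dim G$. It suffices to prove that $W\setminus W^\circ$ has smaller dimension.

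Any two complete flags are coordinate flags in a common basis, and the basis vectors can be rescaled. So each $G$-orbit in $\cT$ contains a triple $\tau$ in which $F$ and $F'$ are given by two orderings of $e_1,\dots,e_m$, and $\ell$ is spanned by a vector $v$ with coordinates $0$ or $1$. In particular there are finitely many orbits. By Proposition~\ref{linear}, the part of $W$ over $G\tau$ has dimension at most $\dim G+\dim\hat\pi(W_\tau)$. We must therefore show that $\hat\pi(W_\tau)$ lies in a proper closed subset of $P_\tau$ when $\tau\notin G\tau_0$.

Let $E_{ij}$ be the matrix units. If some $v_i=0$, put $x=E_{ii}$. Otherwise $v=\one$ and the two orderings are not opposite, so some $e_i$ precedes some $e_j$ in both; put $x=E_{ij}-E_{ii}$. In either case $x$ preserves $F$ and $F'$, kills $\ell$, and has image $\CC e_i\ne\ell$. Thus $x$ and $\hat x$ both have rank one. Pairing $x$ with $\sum A^{(n)}=0$ and using \eqref{trace}, we find on $W_\tau$
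$$
\tr\hat x\hat C+\sum_{n\le N-3}\tr xA^{(n)}=-\tr xU-\tr xL=\mathrm{const},
$$
since $\gr U$ and $\gr L$ are fixed.

The left side is not constant on $P_\tau$. Its terms depend on different factors. As $m\ge3$ or $N\ge4$, one of them is $\tr yA$, where $y$ has rank one and $A$ runs through a regular class of matrices of size at least two. If this term were constant, then $0=\tr y[X,A]=\tr X[A,y]$ for all $X$, and every $A$ in the class would commute with $y$. Every such $A$ would then preserve the line $\operatorname{im}y$. But this line is spanned by a cyclic vector of some $A$ in the class, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
By Proposition~\ref{cyclic}, $Z$ is identified with the open part of $W$ on which $U,L,C$ are regular, and then $\tilde D=Z\cap W^\circ$. By Lemma~\ref{irr}, it is enough to show that each of $U,L,C$ is regular at some point of $W$.

Choose upper-triangular $A^{(n)}\in\cO(\chi_n)$ for $n\le N-3$, and let $K$ be their sum ($K=0$ if $N=3$). Put
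$$
d_k=-K_{kk}-a_k-b_k,\qquad q_0=1,\qquad q_k=(t-d_1)\cdots(t-d_k).
$$
Let $C$ be the matrix of multiplication by $t$ on $\CC[t]/(\chi_N)$ in the basis $q_0,\dots,q_{m-1}$. We have $tq_{k-1}=d_kq_{k-1}+q_k$. Also $\deg(q_m-\chi_N)\le m-2$, because $\sum d_k$ is the sum of the roots of $\chi_N$. Hence $C-J$ is upper-triangular with diagonal $(d_k)$, where $J=\sum_kE_{k+1,k}$. Set
$$
L=\operatorname{diag}(b_1,\dots,b_m)-J,\qquad U=-K-C-L .
$$
Then $U$ is upper-triangular with diagonal $(a_k)$, and $e_1$ is cyclic for both $C$ and $L$. With the two standard flags and $\ell=\ker(C-c)$, this is a point of $W$ at which $C$ and $L$ are regular. The same construction with $(a_k)$ and $(b_k)$ exchanged, followed by transposition of all the matrices, gives a point at which $U$ is regular.
\end{proof}

\begin{note}\label{exception}
Let $(m,N)=(2,3)$. By (a), $D$ is a point or is empty, and by (b) it is a point for diagonalizable residues. Call the data \emph{resonant} if there are roots $\alpha_n$ of $\chi_n$ with $\alpha_1+\alpha_2+\alpha_3=0$. The conclusion of (c) holds exactly when there is no resonance.

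Without resonance, three matrices with zero sum and characteristic polynomials $\chi_n$ have no common eigenvector. So none of them is scalar, and $S=W_{\tau_0}$ is a point. For the same reason the three lines of any $\tau(\bA)$ are distinct, so $\tau(\bA)\in G\tau_0$ and $D=M$.

In resonance, let $\beta_n$ be the other roots. If $\beta_n=\alpha_n$ for all $n$, subtract scalars to make the residues nilpotent. At a point of $S$ we would have $0=\det C=-U_{12}L_{21}\ne0$, so $D$ is empty. Otherwise consider the tuples
$$
\begin{pmatrix}\alpha_n&u_n\\0&\beta_n\end{pmatrix}_{n=1,2,3}
\quad\text{and}\quad
\begin{pmatrix}\beta_n&u_n\\0&\alpha_n\end{pmatrix}_{n=1,2,3}
$$
for generic $u_n$ with zero sum. Each contains non-commuting matrices, so it has trivial stabilizer and only one invariant line. The eigenvalues on this line distinguish the two tuples. Thus $Z$ contains two different orbits of dimension three, and $\tilde D$, which is at most one orbit, is not dense. Degenerate triples of this kind are described by Kostov \cite[Section 1]{Ko}.
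\end{note}

\end{document}
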